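\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Wr}{\mathbin{\mathrm{Wr}}}

\begin{document}

\title{Infinite permutation groups determined by their orbits on finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that two distinct closed permutation groups on an infinite set have the same orbits on finite subsets. It is proved that they have a block, of size at least two, which is finite or on which they induce highly homogeneous groups. In particular, if the groups are primitive then they are highly homogeneous. This settles a conjecture of Lockett and Macpherson.
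\end{abstract}

\section{Introduction}

Throughout, $X$ is an infinite set, of any cardinality, and $X^{[k]}$ is the set of its $k$-element subsets. A subgroup of $\Sym(X)$ is \emph{closed} if it is closed under pointwise limits; such a group is determined by its orbits on the sets $X^k$ of tuples. We ask when it is already determined by its orbits on the sets $X^{[k]}$. Groups $G,H\leq\Sym(X)$ whose orbits on $X^{[k]}$ coincide for every $k$ are called \emph{orbit-equivalent}. The group $G$ is \emph{$k$-homogeneous} if it has a single orbit on $X^{[k]}$, and \emph{highly homogeneous} if this holds for all $k$. Any two highly homogeneous groups on $X$ are of course orbit-equivalent.

Lockett and Macpherson \cite[Theorem 1.1]{lm} proved that orbit-equivalent closed groups $H\leq G$ are equal provided that $G$ is primitive and not 2-transitive. Our main theorem deals with all primitive groups.

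\begin{thm}\label{main}
Let $G$ be a closed primitive permutation group on an infinite set $X$, and suppose that $G$ is not highly homogeneous. Then $G$ is the only closed subgroup of $\Sym(X)$ which is orbit-equivalent to $G$.
\end{thm}

The theorem of \cite{lm} follows from this. Indeed, a highly homogeneous group which is not 2-transitive preserves a tournament all of whose triples are transitive, that is, a linear order; and for groups preserving a given linear order, the orbits on finite sets determine those on tuples.

Cameron \cite{cam} showed that, up to permutation isomorphism, there are five closed highly homogeneous groups of countably infinite degree. They are $\Sym(\Q)$ and the automorphism groups of the linear order, the betweenness relation, the circular order and the separation relation on $\Q$. So Theorem~\ref{main} gives the following, which is Conjecture 1.2 of \cite{lm}. It was left open there even for countable groups, and we know of no later progress on it.

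\begin{cor}\label{conj}
If two distinct closed primitive groups on a countably infinite set are orbit-equivalent, then each is permutation isomorphic to one of Cameron's five groups.
\end{cor}

We shall in fact prove a result which assumes neither primitivity nor transitivity. By a \emph{block} of $G$ we mean a non-empty subset $B$ of a $G$-orbit (possibly the whole orbit) such that $B^g=B$ or $B^g\cap B=\emptyset$ for each $g\in G$. We write $G_{\{B\}}$ for the setwise stabiliser of $B$.

\begin{thm}\label{general}
Let $G,H$ be distinct orbit-equivalent closed permutation groups on an infinite set $X$. Then $G$ has a block $B$ with $|B|\geq 2$ such that either $B$ is finite, or $G_{\{B\}}$ is highly homogeneous on $B$.
\end{thm}

Both alternatives are needed. The first is illustrated by $C_3\Wr\Sym(\N)$ and $\Sym_3\Wr\Sym(\N)$, and the second by the pair $\Aut(\Q,<)\Wr C_2$ and $\Sym(\Q)\Wr C_2$ noted in \cite{lm}, all in their imprimitive actions.

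There are two strands of earlier work. For finite groups, Cameron, Neumann and Saxl \cite{cns} showed that, apart from the alternating and symmetric groups, all but finitely many primitive groups have a regular orbit on the power set. Seress \cite{seress} found the exceptions and listed the orbit-equivalent pairs of finite primitive groups, and Corollary~\ref{conj} is the countable counterpart of his list. Dalla Volta and Siemons \cite{volta} connected orbit-equivalence with the problem of representing a group as the automorphism group of a family of sets, to which we return in Section 4.

The other strand concerns \emph{set-homogeneous} structures, those in which any two isomorphic finite substructures lie in one orbit of the automorphism group. Graphs, digraphs and hypergraphs with this property are studied in \cite{dgms}, \cite{gmpr} and \cite{ahm}. Gray, Macpherson, Praeger and Royle \cite{gmpr} asked for which homogeneous structures $M$ some proper closed subgroup of $\Aut(M)$ acts set-homogeneously. Corollary~\ref{conj} answers this when $M$ is countably infinite and $\Aut(M)$ is primitive.

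The method of \cite{lm}, developed from \cite{dgms}, is to show that $G$ acts \emph{locally rigidly}: each finite set $U$ lies in a finite set whose setwise stabiliser fixes $U$ pointwise. We do not construct such sets. Instead we count, as Enomoto \cite{en} did for finite set-homogeneous graphs, and the counting is governed by the following equivalence relations. A \emph{hypergraph of arity $r$} on $X$, where always $r\geq 2$, is a subset of $X^{[r]}$, whose members are called \emph{edges}.

\begin{defn}
Let $\Gamma$ be a hypergraph of arity $r$ on $X$. An $(r-1)$-subset $F$ of $X\setminus\{x,y\}$ \emph{separates} the points $x,y$ if exactly one of $F\cup\{x\}$ and $F\cup\{y\}$ is an edge. Write $x\equiv_\Gamma y$ if some finite subset of $X$ meets every set which separates $x,y$. If $G\leq\Sym(X)$, write $x\equiv_G y$ if $x\equiv_\Gamma y$ for every $G$-invariant hypergraph $\Gamma$ on $X$.
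\end{defn}

For a graph, $x\equiv_\Gamma y$ says that the neighbour sets $\Gamma(x)$ and $\Gamma(y)$ have finite symmetric difference, a relation used in \cite{lm}. The stronger requirement that no set at all separates $x,y$ comes from the theory of monomorphic decompositions; see \cite{op,ps}. Note that orbit-equivalent groups have the same invariant hypergraphs, and so the same relation $\equiv_G$.

\begin{lem}\label{classes}
Let $G\leq \Sym(X)$.

(i) Each $\equiv_\Gamma$ is an equivalence relation. So is $\equiv_G$, and its classes are blocks of $G$.

(ii) If $C$ is an infinite $\equiv_G$-class, and $G_1$ is the group induced on $C$ by $G_{\{C\}}$, then $\equiv_{G_1}$ is universal on $C$.
\end{lem}

\begin{proof}
(i) A set separating $x,z$ must contain $y$, or separate $x,y$, or separate $y,z$. So $\equiv_\Gamma$ is transitive, and $\equiv_G$ is a $G$-invariant equivalence relation. Let $Y$ be a $G$-orbit, $x\in Y$ and $y\notin Y$. In the complete bipartite graph with parts $Y$ and $X\setminus Y$, every other point separates $x,y$. Hence each $\equiv_G$-class lies in one orbit.

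(ii) Let $\Gamma_1$ be a $G_1$-invariant hypergraph on $C$, and let $\Gamma$ be the union of its $G$-translates. As $C$ is a block, the edges of $\Gamma$ within $C$ are just those of $\Gamma_1$. So a set which separates two points of $C$ in $\Gamma_1$ also separates them in $\Gamma$.
\end{proof}

The proof of Theorem~\ref{general} rests on an analysis of two extreme situations:

(1) all points of $X$ are $\equiv_G$-equivalent;

(2) the entries of a given tuple are pairwise $\equiv_G$-inequivalent.

\noindent For the second we need a standard form of Ramsey's Theorem.

\begin{defn}
Let $A\subset X$ and $K$ be finite sets, and let $p_{t,\kappa}$ (for integers $t\geq1$ and $\kappa\in K$) be distinct points of $X\setminus A$. We regard these as an array whose \emph{rows} are indexed by $t$. The array is \emph{indiscernible over $A$} for a function $\omega$ on $X^m$ if, whenever $t_1<\dots<t_n$ and $t'_1<\dots<t'_n$, the partial map which fixes $A$ pointwise and sends each $p_{t_i,\kappa}$ to $p_{t'_i,\kappa}$ preserves the values of $\omega$.
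\end{defn}

\begin{lem}\label{ramsey}
Given such an array, and finitely many functions $\omega$ each with finite image, there is an infinite set of rows which, renumbered in order, forms an array indiscernible over $A$ for all of these functions.
\end{lem}

\begin{proof}
We may treat the functions one at a time. If $\omega$ is defined on $X^m$, then for each $n\leq m$ colour the set $\{t_1<\dots<t_n\}$ by the function which $\omega$ induces on $m$-tuples from $A\sqcup(\{1,\dots,n\}\times K)$, where $(i,\kappa)$ stands for $p_{t_i,\kappa}$. There are finitely many colours. Apply Ramsey's Theorem for $n=1,\dots,m$ in turn, and note that an $m$-tuple meets at most $m$ rows.
\end{proof}

Situations (1) and (2) are the subjects of Sections 2 and 3, and the theorems above are deduced at the end of Section 3. In Section 4 we give a uniform version of Theorem~\ref{main}, answer a question from \cite{lm} on relation groups, and give a counterexample to a conjecture from \cite{lm} on local rigidity of graphs.

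\section{All points equivalent}

The goal of this section is the following.

\begin{prop}\label{universal}
Let $G$ be transitive on the infinite set $X$, with no finite block of size greater than one, and let $r\geq2$. If $\equiv_\Gamma$ is universal for every $G$-invariant hypergraph $\Gamma$ of arity at most $r$, then $G$ is $r$-homogeneous.
\end{prop}

We use three lemmas. The first is essentially \cite[Lemma 2.2]{lm}, where the argument is attributed to earlier work of Macpherson. We give the proof because our group need not be primitive.

\begin{lem}\label{graphs}
Proposition~\ref{universal} holds when $r=2$.
\end{lem}

\begin{proof}
Suppose that $\Gamma\neq X^{[2]}$ is a $G$-orbit on $X^{[2]}$. Then $|\Gamma(x)\triangle\Gamma(y)|$ has the same finite value $m$ for all edges $\{x,y\}$. Assume that some vertex $x$ has infinitely many neighbours, and distinct non-neighbours $z_1,\dots,z_{m+1}\neq x$. Each $z_i$ is adjacent to all but finitely many neighbours of $x$, so some neighbour $y$ of $x$ is adjacent to every $z_i$. This contradicts the definition of $m$.

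Hence, by transitivity, either $\Gamma$ or its complement is a graph $\Gamma_0$ in which all degrees are finite and non-zero. The components of $\Gamma_0$ are blocks, so are infinite. By K\"onig's Lemma there is a path $x_0,x_1,x_2,\dots$ in $\Gamma_0$ with each $x_i$ at distance $i$ from $x_0$. In the $G$-invariant graph which joins distinct points at finite even $\Gamma_0$-distance, every $x_i$ with $i\geq2$ separates $x_0,x_1$. This is contrary to hypothesis.
\end{proof}

A \emph{transversal} of a family of sets is a set which meets all of its members. The next observation is standard.

\begin{lem}\label{transversal}
Let $\mathcal F$ be a non-empty family of $m$-sets which has a finite transversal, and let $T(\mathcal F)$ be the union of its transversals of least size. Then $T(\mathcal F)$ is a finite non-empty subset of $\bigcup\mathcal F$.
\end{lem}

\begin{proof}
Only finiteness needs proof. Let $s$ be the least size of a transversal. For each set $Y$ with $|Y|<s$, fix $F_Y\in\mathcal F$ disjoint from $Y$. A transversal containing $Y$ also contains one of the $m$ points of $F_Y$. Starting from $Y=\emptyset$, we see that there are at most $m^s$ transversals of size $s$.
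\end{proof}

\begin{lem}\label{dense}
Let $G$ be transitive and 2-homogeneous on $X$, and let $\Delta$ be a non-empty $G$-invariant hypergraph of arity 3 with $\equiv_\Delta$ universal. Then for each $m\geq1$, some set of $3m$ points contains at least $m^3$ edges of $\Delta$.
\end{lem}

\begin{proof}
For each finite $Y\subset X$, choose a finite set $S(Y)\supseteq Y$ which meets every set separating two points of $Y$. Thus, for distinct $y,z\notin S(Y)$,
\begin{equation}\label{transfer}
\text{if $\{x,y,z\}\in\Delta$ for some $x\in Y$, then $\{x,y,z\}\in\Delta$ for all $x\in Y$.}
\end{equation}

\medskip
{\em Claim.} Every 2-set lies in infinitely many edges.

\medskip
{\em Proof of Claim.} For $x\in X$, let $\Delta_x$ be the non-empty family of 2-sets $F$ with $F\cup\{x\}\in\Delta$. Suppose that some, and so every, $\Delta_x$ has a finite transversal. The sets $T(\Delta_x)$ then have a common finite size $c\geq 1$, and by 2-homogeneity every 2-set has the form $\{x,y\}$ with $y\in T(\Delta_x)$. Counting within an $n$-set gives $\binom n2\leq cn$ for all $n$, which is absurd.

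So, given a finite set $Y$ and $x\in Y$, there is $F\in\Delta_x$ disjoint from $S(Y)$. By (\ref{transfer}), $F$ lies in at least $|Y|$ edges. As $Y$ is arbitrary and $G$ is 2-homogeneous, the claim follows.

\medskip
Call a triple $(Y_1,Y_2,Y_3)$ of disjoint sets \emph{complete} if every 3-set with one point in each $Y_i$ is an edge. Let $Y$ be an $n$-set, $x\in Y$ and $y\notin S(Y)$. By the claim there is an $n$-set $Z$, disjoint from $S(Y)\cup\{y\}$, with $\{x,y,z\}\in\Delta$ for all $z\in Z$. By (\ref{transfer}), $(\{y\},Y,Z)$ is complete. So, by transitivity, for every point $x$ and every $n$ there is a complete triple $(\{x\},Y_2,Y_3)$ with $|Y_2|=|Y_3|=n$.

Now take an $m$-set $Y_1$, and apply this with $x\in Y_1$ and $n=m+|S(Y_1)|$. Shrink $Y_2$ and $Y_3$ to $m$-sets disjoint from $S(Y_1)$. By (\ref{transfer}) again, $(Y_1,Y_2,Y_3)$ is complete.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{universal}]
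By Lemma~\ref{graphs}, $G$ is 2-homogeneous, and we may assume $r\geq3$. Suppose that $\Gamma\neq X^{[r]}$ is a $G$-orbit on $X^{[r]}$. Passing from an edge to a non-edge by changing one point at a time, we find two points which are separated by some set. So, by 2-homogeneity, for all distinct $x,y$ the family $\mathcal F_{xy}$ of sets separating $x,y$ is non-empty. By hypothesis it has a finite transversal. By Lemma~\ref{transversal}, $T(\mathcal F_{xy})$ is a finite non-empty subset of $X\setminus\{x,y\}$, and its size $c$ does not depend on $\{x,y\}$. Put
\[
\Delta:=\{\{x,y,z\}: x\neq y,\ z\in T(\mathcal F_{xy})\}.
\]
This is a non-empty $G$-invariant hypergraph of arity 3, so $\equiv_\Delta$ is universal. An $n$-set contains at most $c\binom n2$ of its edges. Hence Lemma~\ref{dense} gives $m^3\leq c\binom{3m}2$ for all $m$, a contradiction.
\end{proof}

\section{Points pairwise inequivalent}

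The result of this section makes no reference to groups.

\begin{prop}\label{tuples}
Let $\Gamma_1,\dots,\Gamma_m$ be hypergraphs on $X$, and let $O,O'\subseteq X^k$. Suppose that the structures $(X,\Gamma_1,\dots,\Gamma_m,O)$ and $(X,\Gamma_1,\dots,\Gamma_m,O')$ induce isomorphic substructures on each finite subset of $X$. Let $\bar u\in X^k$, and suppose that whenever $i\neq j$ there is $l$ with $u_i\not\equiv_{\Gamma_l}u_j$. Then $\bar u\in O$ if and only if $\bar u\in O'$.
\end{prop}

We shall code finite subsets of an indiscernible array by words whose letters are sets, and use the absence of zero divisors among certain functions of words. Both ideas are taken from Pouzet's proof \cite{pouzet} of Cameron's conjecture on the integrity of orbit algebras. We begin with the facts about words which are needed; for background see \cite[Chapter 6]{lothaire}.

Let $\Lambda$ be a finite alphabet, $\Lambda^*$ the set of words over $\Lambda$, and $\varepsilon$ the empty word. For words $v,w$, let $\binom wv$ be the number of occurrences of $v$ as a subsequence of $w$. Let $R_d$ be the algebra of polynomials over $\Q$ in non-commuting variables $\xi_a$ ($a\in\Lambda$), modulo the monomials of degree greater than $d$. Let $I$ be the ideal generated by the $\xi_a$, so $I^{d+1}=0$. The \emph{Magnus map} is the monoid homomorphism $\mu=\mu_d:\Lambda^*\to R_d$ with $\mu(a)=1+\xi_a$. Its image spans $R_d$, and the coefficients of $\mu(w)$ are the numbers $\binom wv$ with $|v|\leq d$.

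We call a function $h:(\Lambda^*)^n\to\Q$ \emph{polynomial of level $d$} if
\[
h(w_1,\dots,w_n)=L(\mu_d(w_1),\dots,\mu_d(w_n))
\]
for some multilinear form $L$. Equivalently, $h$ is a linear combination of products $\binom{w_1}{v_1}\cdots\binom{w_n}{v_n}$ with each $|v_i|\leq d$. It is \emph{polynomial} if this holds for some $d$. The polynomial functions form a vector space, which is closed under multiplying the arguments on either side by fixed words. Also, if $h(w)$ is polynomial and $v$ is fixed, then $h(wvw')$ is a polynomial function of $(w,w')$.

Part (iii) of the next lemma is the Thue--Morse construction, due in this setting to Ochsenschl\"ager (see \cite[Theorem 2.4]{rsw}), and familiar also from Mal'cev's semigroup laws for nilpotent groups. We use the convention $0^0=1$.

\begin{lem}\label{words}
(i) Let $\alpha_1,\dots,\alpha_m,\beta_1,\dots,\beta_m$ be polynomial functions on $(\Lambda^*)^n$ such that $\sum_i\alpha_i\beta_i^{\,j}=0$ for all integers $j\geq0$. Then $\sum_{i:\beta_i=\beta}\alpha_i=0$ for each function $\beta$.

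(ii) If $h$ is polynomial on $(\Lambda^*)^2$, $v$ is a word, and $h(w,vw')=0$ for all $w,w'$, then $h=0$.

(iii) Given words $v_0,v_0'$ and $d\geq 0$, there are words $v,v'$ with $\mu_d(v)=\mu_d(v')$, each a product of copies of $v_0$ and $v_0'$, whose first factors are $v_0$ and $v_0'$ respectively.
\end{lem}

\begin{proof}
For each word $w$, the element $\mu(w^t)=\sum_{i\leq d}\binom ti(\mu(w)-1)^i$ depends polynomially, in the usual sense, on the integer $t\geq0$.

(i) First, a product of non-zero polynomial functions $h_1,\dots,h_l$ is non-zero. To see this, choose $\bar w_i$ with $h_i(\bar w_i)\neq0$, and evaluate at $\bar w_1^{\,t_1}\cdots\bar w_l^{\,t_l}$, multiplying tuples of words coordinatewise. Each $h_i$ becomes an ordinary polynomial in $t_1,\dots,t_l$ which is non-zero at the $i$th unit vector. So the product of these polynomials is non-zero at some tuple of non-negative integers.

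We may assume that $\beta$ is one of the $\beta_i$. Let $\gamma$ range over the remaining members of the set $\{\beta_1,\dots,\beta_m\}$. Expanding the product below and using the hypothesis, we obtain
\[
0=\sum_i\alpha_i\prod_\gamma(\beta_i-\gamma)=\Big(\sum_{i:\beta_i=\beta}\alpha_i\Big)\prod_\gamma(\beta-\gamma).
\]
The factors $\beta-\gamma$ are non-zero, so the first factor on the right is zero.

(ii) The polynomial $t\mapsto h(w,v^tw')$ vanishes for all $t\geq1$, and hence for $t=0$.

(iii) Put $v_{i+1}:=v_iv_i'$ and $v'_{i+1}:=v_i'v_i$. Then $\mu(v_{i+1})-\mu(v'_{i+1})$ is the ring commutator of $\mu(v_i)-\mu(v_i')$ with $\mu(v_i')-1\in I$. By induction $\mu(v_i)-\mu(v_i')\in I^{i+1}$, so we may take $v=v_d$ and $v'=v_d'$.
\end{proof}

By a \emph{weight} we mean a function $\delta(x,V)$, defined for finite $V\subset X$ and $x\in V$, of the form
\[
\delta(x,V)=\sum_{\bar y\in V^m}\omega(x,\bar y),
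\]
where $m\geq0$ and $\omega:X^{m+1}\to\Q$ has finite image. The following lemma is the heart of the paper.

\begin{lem}\label{key}
Let $\Gamma$ be a hypergraph on $X$, and write $e(V)$ for the number of edges contained in a finite set $V$. Let $\delta$ be a weight such that
\[
\sum_{x\in V}\delta(x,V)\,e(V\setminus\{x\})^j=0\quad\text{for all finite $V\subset X$ and all $j\geq0$.}
\]
Then $\sum_{x\in A\cap C}\delta(x,A)=0$ for every finite $A\subset X$ and every $\equiv_\Gamma$-class $C$.
\end{lem}

\begin{proof}
Let $r$ be the arity of $\Gamma$, let $\omega$ and $m$ be as in the definition of a weight, and put $d:=\max\{r,m\}$ and $\mu:=\mu_d$. Fix $A$. We may assume that $A$ meets at least two $\equiv_\Gamma$-classes, since otherwise the case $j=0$ of the hypothesis suffices.

Let $K$ be a disjoint union of $(r-1)$-sets $K_{xx'}$, one for each unordered pair of inequivalent points $x,x'\in A$. Such a pair has separating sets avoiding any given finite set. So we can choose recursively distinct points $p_{t,\kappa}\in X\setminus A$ (for $t\geq1$, $\kappa\in K$) such that $\{p_{t,\kappa}:\kappa\in K_{xx'}\}$ separates $x,x'$ for every $t$. By Lemma~\ref{ramsey}, we may suppose that this array is indiscernible over $A$ for $\omega$ and for the characteristic function of $\Gamma$, viewed as a function on $X^r$.

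Let $\Lambda$ be the set of all subsets of $K$, including the empty set. For $\kappa\in a\in\Lambda$, write $a-\kappa$ for the letter $a\setminus\{\kappa\}$. A word $w=a_1\cdots a_n$ codes the set
\[
V(w):=A\cup\{p_{t,\kappa}:1\leq t\leq n,\ \kappa\in a_t\}.
\]
For $x\in A$, $\kappa\in a\in\Lambda$ and words $w,s,s'$, define
\begin{align*}
f(w)&:=e(V(w)), & f_x(w)&:=e(V(w)\setminus\{x\}),\\
\delta_x(w)&:=\delta(x,V(w)), & \delta_{a,\kappa}(s,s')&:=\delta(p_{|s|+1,\kappa},V(sas')).
\end{align*}
Deleting $p_{|s|+1,\kappa}$ from $V(sas')$ leaves $V(s(a-\kappa)s')$. So the hypothesis, applied to $V(w)$, reads
\begin{equation}\label{star}
\sum_{x\in A}\delta_x(w)f_x(w)^j+\sum_{w=sas'}\ \sum_{\kappa\in a}\delta_{a,\kappa}(s,s')\,f(s(a-\kappa)s')^j=0,
\end{equation}
where the second sum is over the factorisations of $w$ as a word, a letter and a word. We wish to apply Lemma~\ref{words}(i) to (\ref{star}). The obstacle is that the number of terms grows with $w$.

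\medskip
{\em Claim 1.} The functions $f,f_x,\delta_x,\delta_{a,\kappa}$ are polynomial of level $d$. If $x,x'\in A$ and $x\not\equiv_\Gamma x'$, then $f_x\neq f_{x'}$.

\medskip
{\em Proof of Claim 1.} In the sum defining $\delta_{a,\kappa}(s,s')$, group the tuples $\bar y$ according to the set $T$ of rows, other than row $|s|+1$, which they meet. Here $|T|\leq d$. By indiscernibility, the total for a given $T$ depends only on the subsequences $v$ of $s$ and $v'$ of $s'$ which occupy the positions in $T$. So $\delta_{a,\kappa}(s,s')$ is a fixed linear combination of the products $\binom sv\binom{s'}{v'}$ with $|v|+|v'|\leq d$. The other functions are treated in the same way, grouping tuples or edges by the set of all rows which they meet.

For the second assertion, let $a:=K_{xx'}$ and $F:=\{p_{1,\kappa}:\kappa\in a\}$, and put $A_F:=\{y\in A:F\cup\{y\}\in\Gamma\}$. Evaluating $f_x$ at one-letter words, inclusion--exclusion gives
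\[
\sum_{c\subseteq a}(-1)^{|a\setminus c|}f_x(c)=|A_F\setminus\{x\}|,
\]
and likewise for $x'$. Exactly one of $x,x'$ lies in $A_F$, so $f_x\neq f_{x'}$. This proves the claim.

\medskip
We now pass to the syntactic algebra of $f$, in the sense of Reutenauer \cite{reut}. Write $f=L_0\circ\mu$ with $L_0$ linear, and let $N$ be the ideal of $R_d$ consisting of those $\theta$ with $L_0(\theta_1\theta\theta_2)=0$ for all $\theta_1,\theta_2\in R_d$. Let $J$ and $\rho(w)$ be the images of $I$ and $\mu(w)$ in $R:=R_d/N$, and let $L$ be the linear form on $R$ induced by $L_0$. Then $f=L\circ\rho$. As the $\mu(w)$ span $R_d$,
\begin{equation}\label{faithful}
\text{each $\theta\in R$ is determined by the function $(w,w')\mapsto L(\rho(w)\theta\rho(w'))$.}
\end{equation}
Since $J$ is nilpotent, $1+J$ is a group. Let $Q$ be the subgroup generated by the $\rho(a)$ for $a\in\Lambda$. For $\kappa\in a\in\Lambda$ put $z_{a,\kappa}:=\rho(a-\kappa)\rho(a)^{-1}\in Q$, so that
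\begin{equation}\label{delete}
\rho(s(a-\kappa)s')=\rho(s)\,z_{a,\kappa}\,\rho(s)^{-1}\rho(sas').
\end{equation}
For $a\in\Lambda$ and $z\in Q$, let $D_{a,z}$ be the sum of the functions $\delta_{a,\kappa}$ over those $\kappa\in a$ with $z_{a,\kappa}=z$. We shall show that only central elements $z$ contribute to (\ref{star}).

\medskip
{\em Claim 2.} If $z\in Q$ is not central, then there is a non-zero homomorphism $\ell:Q\to(\Q,+)$ such that $\ell(q)$ depends only on $q^{-1}zq$. In particular $\ell(z)=0$.

\medskip
{\em Proof of Claim 2.} For $q\in Q$ put $\phi(q):=q^{-1}zq-z\in J$. As $\phi\neq0$ and $J$ is nilpotent, there is a greatest $i$ with $\phi(Q)\subseteq J^i$. We have
\[
\phi(qq')=q'^{-1}\phi(q)q'+\phi(q')\equiv\phi(q)+\phi(q')\pmod{J^{i+1}}.
\]
So $\phi$ induces a non-zero homomorphism from $Q$ to the rational vector space $J^i/J^{i+1}$. Composing with a suitable linear form gives $\ell$, and $\ell(z)=\ell(1)=0$.

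\medskip
{\em Claim 3.} If $z\in Q$ is not central, then $D_{a,z}=0$ for every letter $a$.

\medskip
{\em Proof of Claim 3.} We may assume that $z=z_{a,\kappa}$ for some $\kappa\in a$. Take $\ell$ as in Claim 2, and let $b$ be a letter which is minimal under inclusion subject to $\ell(\rho(b))\neq0$. Rescale $\ell$ so that $\ell(\rho(b))=1$. By minimality, $\ell(z_{b,\kappa})=-1$ for all $\kappa\in b$, whereas $\ell(z)=0$. Hence no $z_{b,\kappa}$ is conjugate in $Q$ to $z$. In particular $a\neq b$.

By Claim 2, $\ell$ takes only finitely many values on the set of $q\in Q$ such that $q^{-1}zq\in\{z_{a,\kappa}:\kappa\in a\}$. Let $M\geq0$ be an upper bound for these values. Choose $n$ so large that the words $v_0:=ab^n$ and $v_0':=b^n$ satisfy $\ell(\rho(v_0))>M$ and $\ell(\rho(v_0'))>M$. Let $v,v'$ be given by Lemma~\ref{words}(iii), so that $\mu(v)=\mu(v')$, and write $v=a\tilde v$.

Suppose that $scs'$ is a factorisation of $v$ or of $v'$, with $c$ a letter, that $\kappa\in c$, and that
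\begin{equation}\label{match}
\rho(s(c-\kappa)s')=z\rho(v).
\end{equation}
By (\ref{delete}), this equation is equivalent to $\rho(s)^{-1}z\rho(s)=z_{c,\kappa}$. So $c\neq b$, whence $c=a$ and $\ell(\rho(s))\leq M$. The letter $a$ occurs only at the start of a factor $v_0$, so $s$ is a product of copies of $v_0$ and $v_0'$. By the choice of $n$, this forces $s=\varepsilon$. Since $v'$ begins with $b$, we conclude that (\ref{match}) holds exactly when the factorisation is $v=\varepsilon a\tilde v$ and $z_{a,\kappa}=z$.

Now let $w,w'$ be arbitrary words, and compare the instances of (\ref{star}) for $wvw'$ and $wv'w'$. By Claim 1 and the equality $\mu(v)=\mu(v')$, the terms arising from $A$, from the letters of $w$ and from the letters of $w'$ are the same in both. Hence, for all $w,w'$ and $j$,
\begin{align*}
&\sum_{v=scs'}\ \sum_{\kappa\in c}\delta_{c,\kappa}(ws,s'w')\,f(ws(c-\kappa)s'w')^j\\
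&\qquad-\sum_{v'=scs'}\ \sum_{\kappa\in c}\delta_{c,\kappa}(ws,s'w')\,f(ws(c-\kappa)s'w')^j=0.
\end{align*}
This identity has a fixed number of terms, built from polynomial functions of $(w,w')$. Apply Lemma~\ref{words}(i) to it, with
\[
\beta(w,w'):=L(\rho(w)\,z\rho(v)\,\rho(w')).
\]
By (\ref{faithful}), the function $(w,w')\mapsto f(ws(c-\kappa)s'w')$ equals $\beta$ if and only if (\ref{match}) holds. So by the last paragraph $D_{a,z}(w,\tilde vw')=0$ for all $w,w'$. By Lemma~\ref{words}(ii), $D_{a,z}=0$, as claimed.

\medskip
We can now complete the proof of the lemma. Let $Z$ be the finite set of those $z_{a,\kappa}$ which are central in $Q$. For $z\in Z$, define
\[
f^z(w):=L(z\rho(w)),\qquad D^z(w):=\sum_{w=sas'}D_{a,z}(s,s').
\]
Clearly $f^z$ is polynomial. So is $D^z$, since for a fixed letter $a$ and fixed words $v,v'$ we have $\sum_{w=sas'}\binom sv\binom{s'}{v'}=\binom w{vav'}$. Moreover $D^z(\varepsilon)=0$, the sum being empty.

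By (\ref{delete}), for a given factorisation $w=sas'$ the number $f(s(a-\kappa)s')$ depends on $\kappa$ only through $z=z_{a,\kappa}$, and it equals $f^z(w)$ if $z$ is central. Collect the terms of the inner sum in (\ref{star}) according to $z$. By Claim 3 we obtain
\[
\sum_{x\in A}\delta_xf_x^{\,j}+\sum_{z\in Z}D^z(f^z)^j=0\quad\text{for all $j\geq0$.}
\]
Apply Lemma~\ref{words}(i), and evaluate at the empty word. Since $V(\varepsilon)=A$, this shows that for each function $\beta$ the sum of $\delta(x,A)$ over $\{x\in A:f_x=\beta\}$ is zero. By Claim 1, $A\cap C$ is a disjoint union of sets of this form.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tuples}]
Let $e_l(V)$ be the number of edges of $\Gamma_l$ contained in $V$. By a \emph{monomial} we mean a function of a finite set $V$ and a tuple $\bar x\in V^k$ of the form
\[
\psi(\bar x,V)=\prod_{i=1}^k\prod_{l=1}^m e_l(V\setminus\{x_i\})^{n_{il}},
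\]
with integers $n_{il}\geq0$. Call a function $\eta:X^k\to\{-1,0,1\}$ \emph{balanced} if $\sum_{\bar x\in V^k}\eta(\bar x)\psi(\bar x,V)=0$ for all monomials $\psi$ and all finite $V$.

An isomorphism between the two structures induced on $V$ is a permutation of $V$ which preserves each function $\psi(\,\cdot\,,V)$ and takes $O\cap V^k$ to $O'\cap V^k$. So the difference $\eta_0:=1_O-1_{O'}$ of characteristic functions is balanced.

\medskip
{\em Claim.} Let $\eta$ be balanced, $1\leq i\leq k$, and let $C$ be an $\equiv_{\Gamma_l}$-class. Then $\bar x\mapsto\eta(\bar x)1_C(x_i)$ is balanced.

\medskip
{\em Proof of Claim.} Fix a monomial $\psi$, and put
\[
\delta(x,V):=\sum_{\bar x\in V^k,\ x_i=x}\eta(\bar x)\psi(\bar x,V).
\]
For a hypergraph of arity $r$, the number of edges in $V\setminus\{y\}$ is $1/r!$ times the number of tuples in $V^r$ which enumerate an edge not containing $y$. Substituting this for each factor of $\psi$ and multiplying out, we see that $\delta$ is a weight. Since $\psi(\bar x,V)\,e_l(V\setminus\{x_i\})^j$ is a monomial for each $j$, the hypothesis of Lemma~\ref{key} holds for $\delta$ and $\Gamma_l$. So $\sum_{x\in V\cap C}\delta(x,V)=0$ for all finite $V$, which is the assertion of the claim.

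\medskip
Apply the claim once for each pair $(i,l)$, starting from $\eta_0$ and taking $C$ to be the $\equiv_{\Gamma_l}$-class of $u_i$. We obtain a balanced function $\eta$ which agrees with $\eta_0$ at those $\bar x$ with $x_i\equiv_{\Gamma_l}u_i$ for all $i,l$, and vanishes elsewhere. If $V=\{u_1,\dots,u_k\}$, then $\bar u$ is the only such tuple in $V^k$. Taking $\psi=1$ gives $\eta_0(\bar u)=0$.
\end{proof}

\begin{cor}\label{orbits}
Let $G,H\leq\Sym(X)$ be orbit-equivalent, and let the entries of $\bar u\in X^k$ be pairwise $\equiv_G$-inequivalent. Then the $G$-orbit and the $H$-orbit of $\bar u$ are equal.
\end{cor}

\begin{proof}
Choose $G$-invariant hypergraphs $\Gamma_1,\dots,\Gamma_m$ which witness the inequivalences; they are also $H$-invariant. Let $O$ be the $H$-orbit of $\bar u$, let $g\in G$, and put $O':=\{\bar x:\bar x^g\in O\}$. Given a finite set $V$, there is $h\in H$ with $V^h=V^g$. Then $gh^{-1}$ stabilises $V$, preserves each $\Gamma_l$, and takes $O'$ to $O$. By Proposition~\ref{tuples}, $\bar u\in O'$, that is, $\bar u^g\in O$. This gives one inclusion, and the other follows by symmetry.
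\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
If all $\equiv_G$-classes were singletons, then by Corollary~\ref{orbits} the closed groups $G$ and $H$ would have the same orbits on tuples, and so be equal. Hence there is a class $C$ with $|C|\geq2$, and it is a block by Lemma~\ref{classes}(i). We may assume that $C$ is infinite. The group $G_1$ induced on $C$ by $G_{\{C\}}$ is transitive, and its blocks are blocks of $G$. So we may also assume that $G_1$ has no finite block of size greater than one. By Lemma~\ref{classes}(ii) and Proposition~\ref{universal}, $G_1$ is then highly homogeneous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{general}, noting that the only block of $G$ with more than one point is $X$.
\end{proof}

\section{Further remarks}

To determine the orbits of a primitive group on $k$-tuples, it is enough to know its orbits on sets of bounded size. For groups which are not 2-transitive this is \cite[Theorem 4.1]{lm}, with an explicit bound. Our bound is not explicit, but it applies at every degree of transitivity.

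\begin{thm}\label{uniform}
For all $k\geq1$ and $r\geq2$ there is an integer $N$ with the following property. Let $H\leq G\leq\Sym(X)$, where $X$ is infinite and $G$ is primitive but not $r$-homogeneous. If the orbits of $G$ and $H$ on $X^{[n]}$ agree for all $n\leq N$, then so do their orbits on $X^k$.
\end{thm}

\begin{proof}
Fix $r',k'$ with $2\leq r'\leq r$ and $1\leq k'\leq k$. Take a first order language with an $r'$-ary relation $\Gamma$, two $k'$-ary relations $O,O'$, and constants $u_1,\dots,u_{k'}$. There is a set $\Sigma$ of sentences saying that the domain is infinite, that $\Gamma$ is a hypergraph, that $\bar u\in O\setminus O'$, and that $u_i\not\equiv_\Gamma u_j$ for $i\neq j$. (For the last condition we say, for each $n$, that no set of at most $n$ points meets all the separating sets.) For each $n$ there is a sentence $\sigma_n$ saying that $(\Gamma,O)$ and $(\Gamma,O')$ induce isomorphic structures on every $n$-set. By Proposition~\ref{tuples} and compactness, $\Sigma\cup\{\sigma_n:n\leq N\}$ is inconsistent for some $N$. Choose $N$ which works for all $r',k'$.

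Now let $G,H$ be as in the statement. By Proposition~\ref{universal} and primitivity, there is a $G$-invariant hypergraph $\Gamma$ of arity at most $r$ for which $\equiv_\Gamma$ is equality. Let $\bar u$ be a tuple of at most $k$ distinct points and $g\in G$, and define $O,O'$ as in the proof of Corollary~\ref{orbits}. That proof shows that $\sigma_n$ holds for all $n\leq N$. So $\Sigma$ fails, which means that $\bar u^g$ lies in the $H$-orbit of $\bar u$.
\end{proof}

The dependence on $r$ cannot be removed. For $r\geq3$, the automorphism groups of the random hypergraph of arity $r$ and of its generic linearly ordered expansion have the same orbits on $X^{[n]}$ for $n\leq r$, but only the first is 2-transitive.

For $G\leq\Sym(X)$, let $G^*$ be the group of all permutations which preserve each $G$-orbit on finite sets. It is closed, and is the largest group orbit-equivalent to $G$. Following \cite{volta}, call $G$ \emph{orbit-closed} if $G=G^*$, and a \emph{relation group} if it is the stabiliser in $\Sym(X)$ of a single family of finite subsets of $X$. A relation group is orbit-closed, and Dalla Volta and Siemons proved the converse for finite primitive groups. Lockett and Macpherson asked about the converse in the infinite case. In particular, prompted by Siemons, they asked whether every closed primitive group of countably infinite degree which is not 2-transitive, other than $\Aut(\Q,<)$, is a relation group \cite[Question 4.2]{lm}. The next theorem shows that this is so. Its parity argument is a case of the theory of inclusion matrices modulo a prime \cite{wilson}; compare also \cite{ps}.

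\begin{thm}
Every orbit-closed group on a countably infinite set $X$ is a relation group. Hence the closed primitive groups on $X$ which are not relation groups are, up to permutation isomorphism, exactly the four groups other than $\Sym(\Q)$ in Cameron's list.
\end{thm}

\begin{proof}
Let $G=G^*$, and list the $G$-orbits on non-empty finite sets as $\Omega_1,\Omega_2,\dots$, with $\Omega_i\subseteq X^{[k_i]}$. Choose powers of two $m_i>k_i$ so that the numbers $n_i:=k_i+m_i$ are distinct. Let $\mathcal R$ consist, for all $i$, of the $n_i$-sets which contain an odd number of members of $\Omega_i$. Certainly $G$ preserves $\mathcal R$.

Conversely, let $g\in\Sym(X)$ stabilise $\mathcal R$, and put $\Omega:=\Omega_i\triangle\Omega_i^g$. Then every $n_i$-set contains an even number of members of $\Omega$. Suppose that $A\in\Omega$. By Lemma~\ref{ramsey} with $|K|=1$, there is an $m_i$-set $P$ disjoint from $A$ such that whether a $k_i$-subset of $A\cup P$ lies in $\Omega$ depends only on its intersection with $A$. As $\binom{m_i}j$ is even for $0<j\leq k_i$, the set $A\cup P$ contains an odd number of members of $\Omega$, a contradiction. So $\Omega_i^g=\Omega_i$ for all $i$, and $g\in G^*=G$.

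For the second assertion, let $G$ be closed and primitive. If $G$ is not highly homogeneous then $G=G^*$ by Theorem~\ref{main}, and otherwise $G^*=\Sym(X)$.
\end{proof}

For many imprimitive groups, Corollary~\ref{orbits} identifies $G^*$ exactly.

\begin{thm}
Let $G\leq\Sym(X)$, and suppose that for all distinct $x,y\in X$ the pointwise stabiliser $G_{xy}$ has no finite orbit on $X\setminus\{x,y\}$. Then $G^*$ is the closure of the group generated by $G$ and the transpositions $(x\ y)$ with $x\equiv_Gy$.
\end{thm}

\begin{proof}
Neumann's lemma \cite{neumann} states that if a permutation group has no finite orbit, then any finite set has a translate disjoint from any other given finite set. Apply it to $G_{xy}$ on $X\setminus\{x,y\}$. It shows that if even one set separates $x,y$ in some $G$-invariant hypergraph, then $x\not\equiv_Gy$. So if $x\equiv_Gy$, then $(x\ y)$ preserves every invariant hypergraph. It also preserves the orbits on points, by Lemma~\ref{classes}(i), so it lies in $G^*$.

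Conversely, let $g^*\in G^*$ and let $U$ be finite. By Corollary~\ref{orbits}, some $g\in G$ agrees with $g^*$ on a set of representatives of the $\equiv_G$-classes which meet $U$. As $\equiv_G$ is $G^*$-invariant, $g^*g^{-1}$ fixes each of these classes setwise. So it agrees on $U$ with a product of transpositions of the stated kind.
\end{proof}

We end with local rigidity. It is conjectured in \cite[Conjecture 4.5]{lm} that an infinite graph $\Gamma$ for which $\equiv_\Gamma$ is equality must be locally rigid, in the sense that each finite set $U$ of vertices lies in a finite induced subgraph whose automorphisms all fix $U$ pointwise. This is false. Colour the non-negative rationals red and blue so that both colours are dense, and join $x<y$ when $y$ is red. If $x<y$, then every point between them whose colour differs from that of $y$ separates $x,y$, so $\equiv_\Gamma$ is equality. But in any finite induced subgraph containing $\{0,1\}$, the transposition of $0$ with the least positive vertex is an automorphism.

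This graph is not vertex-transitive, and our proofs leave open the following question about groups. A positive answer is conjectured in \cite{lm} for groups which are 2-primitive but not 3-homogeneous.

\begin{question}
Does every primitive permutation group of infinite degree which is not highly homogeneous act locally rigidly?
\end{question}

\end{document}
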